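\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\KRu}{\mathrm{KRu}}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{The sample complexity of exact recovery\\ for infinitely wide shallow neural networks}
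\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many samples an infinitely wide shallow ReLU network of minimal total variation norm, or equivalently of minimal weight decay, needs in order to coincide with a teacher network of $k$ neurons in dimension $d$. Suppose that the inputs are Gaussian, the teacher directions are orthonormal or random, and $k_+$ output weights are positive and $k_-$ negative. Up to logarithmic factors, the answer is $kd\sqrt{1+\min\{k_+,k_-,d\}}$. The parameter count $kd$ suggested by compressed sensing is therefore correct for teachers of one sign, but too small by a polynomial factor for teachers of balanced signs. We also prove that every finite teacher without parallel neurons is recovered exactly from a number of samples linear in $d$, and that recovery is stable in the Kantorovich-Rubinstein norm. With noisy labels, the penalized estimator attains the parametric rate $\sqrt{kd/N}$ from $N$ samples, up to logarithms, with no constraint on its width.
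\end{abstract}

\tableofcontents

\section{Introduction}

Neural networks are often trained with many more neurons than the task requires, and a penalty on the weights is expected to discard the superfluous ones. For one hidden layer, this expectation has a convex formulation. A network is a signed measure on the set of neurons, weight decay becomes the total variation norm \cite{NTS,Bach}, and representer theorems show that $N$ data points are fitted optimally by at most $N$ neurons \cite{PN21,BDRV}. Bartolucci, Carioni, Iglesias, Korolev, Naldi and Vigogna \cite{BCIKNV} developed this formulation in Kantorovich-Rubinstein duality. They proved that, for noiseless data, regularized minimizers converge along a subsequence in Kantorovich-Rubinstein norm as $N\to\infty$ and the regularization vanishes. They also proposed this norm for comparing a student network with its teacher.

These results do not say whether the penalty finds a small network when there is one. The width given by a representer theorem grows with the data, and a compactness argument gives no sample size. Statistical guarantees for a whole ball of networks \cite{Bach,PN23} do not improve when the target has few neurons. The basic question is therefore the following. \emph{If the labels come from a teacher with $k$ neurons in dimension $d$, for which $N$ is the infinitely wide student of minimal norm equal to the teacher?}

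Compressed sensing suggests that the answer is the number of parameters, up to logarithms. This is true for sparse vectors \cite{CRT}. It is also true for quadratic activations, where the problem is low rank matrix recovery and $O(kd)$ samples suffice \cite{KRT}. For separated spikes and smooth features, the number of measurements is again essentially linear in the sparsity \cite{TBSR,PKP}. Those results rely on derivatives of the features that the ReLU does not have.

The closest result for ReLU networks is due to Akiyama and Suzuki \cite{AS}. They treat orthonormal teachers with positive output weights, using a number of samples polynomial in $k$ and $d$. Wang, Hua, Cand\`es and Pilanci \cite{WHCP} give sufficient conditions for exact recovery and establish phase transitions for simple planted models, such as a linear one. Zhou and Ge \cite{ZG} construct dual certificates for separated teachers and the population loss. Del Grande, Brune and Carioni \cite{DBC} study the sparsity of minimizers through the dual certificate of the empirical problem. To our knowledge, the dependence of the sample complexity on $k$ was not known even for orthonormal teachers.

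In this paper we answer the question, and the answer differs from the parameter count. Here is the reason in heuristic form, for output weights $\pm1$ with balanced signs. Every input lies at distance about $1/k$ from the hyperplane of a teacher neuron of either sign. If $N\ll kd^{3/2}$, that neuron can be split into two almost parallel ones so that the output changes at this input and at no other. The cost in norm is only about $1/(kd)$ per unit of change. Shrinking the teacher by a small factor $\tau$ saves $\tau k$ in norm and moves each label by about $\tau\sqrt k$. Repairing all labels by splitting costs $\tau N\sqrt k/(kd)$. Hence the teacher is not optimal as long as $N\ll kd\sqrt{\min\{k,d\}}$. Most of our work consists in proving that recovery succeeds as soon as this obstruction disappears.

\medskip
\noindent\textbf{Outline of the main contributions.} We consider Gaussian inputs and networks without biases. Logarithmic factors are omitted in this list.
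\begin{enumerate}
\item For well conditioned teachers, which may be much wider than the dimension, we prove exact recovery from $kd\sqrt{1+\min\{k_+,k_-,d\}}$ samples. Here $k_\pm$ count the output weights of each sign.
\item We prove the matching lower bound for orthonormal and for random teachers, for every choice of output weights.
\item We show that any teacher whose neurons span lines at mutual angles at least $\Delta$ is recovered exactly from $d\cdot\mathrm{poly}(k/\Delta)$ samples. For finite teachers, the infinite data limit studied in \cite{BCIKNV} is thus reached at a finite sample size.
\item For well conditioned teachers, we obtain rates as soon as $N\gtrsim kd$. Without noise, the errors are of order $(d/N)^2$ for the function and $d/N$ in Kantorovich-Rubinstein norm. With noise, the prediction error has the parametric order $\sqrt{kd/N}$.
\end{enumerate}

\noindent\textbf{Organization of the paper.} Section~\ref{sec:setting} fixes the model and states the results. Section~\ref{sec:lower} proves the lower bound. In Section~\ref{sec:pop} we control the parameters of a student by its population error, and in Section~\ref{sec:sample} we pass to the sample. Sections~\ref{sec:exact} and~\ref{sec:noise} conclude the proofs for exact and for noisy labels. Table~\ref{tab} collects the notation.

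\begin{table}[t]
\caption{Notation}\label{tab}
\centering
\begin{tabular}{ll}
\hline
$\M(\Theta)$, $\|\mu\|$ & signed measures on $\Theta=\mathbb S^{d-1}$, total variation norm\\
$\E$, $\|f\|_l$ & expectation and $L^l$ norm, with $x\sim\mathcal N(0,I_d)$\\
$\E_Nf$, $\|f\|_\emp$ & $\frac1N\sum_if(x_i)$ and $(\E_Nf^2)^{1/2}$\\
$\theta_j$, $s_j$, $t_j$ & direction, sign and preactivation $\ip{\theta_j}x$ of a teacher neuron\\
$\W(\mu)$ & Kantorovich-Rubinstein error of the student $\mu$\\
$C$, $c$ & positive absolute constants, which may change from line to line\\
\hline
\end{tabular}
\end{table}

\section{Infinitely wide students and finite teachers}\label{sec:setting}

\subsection{The variational problems}

Let $d\ge2$, $\Theta=\mathbb S^{d-1}$ and $\sigma(t)=\max\{t,0\}$. A measure $\mu\in\M(\Theta)$ defines the network
\[
f_\mu(x)=\int_\Theta\sigma(\ip\theta x)\dd\mu(\theta).
\]
A \emph{teacher} is a measure $\mu^*=\sum_{j=1}^k\alpha_j^*\delta_{\theta_j}$ with $\alpha_j^*\ne0$ and $\theta_i\ne\pm\theta_j$ for $i\ne j$. We write $f^*=f_{\mu^*}$ and $s_j=\sgn\alpha_j^*$. We let $k_\pm$ be the number of indices with $s_j=\pm1$, and set
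\[
k_*=\max\{1,\min\{k_+,k_-\}\},\qquad m=\min\{k_*,d\}.
\]
Given independent inputs $x_1,\dots,x_N\sim\mathcal N(0,I_d)$, we consider minimum norm interpolation,
\begin{equation}\label{eq:P}
\min\big\{\|\mu\|:\ \mu\in\M(\Theta),\ f_\mu(x_i)=f^*(x_i)\text{ for }i=1,\dots,N\big\}.
\end{equation}
For labels $y_i$ and $\beta>0$, we also consider the penalized problem
\begin{equation}\label{eq:Pb}
\min_{\mu\in\M(\Theta)}\ \frac1N\sum_{i=1}^N(y_i-f_\mu(x_i))^2+\beta\|\mu\|.
\end{equation}
Both have minimizers by weak$^*$ compactness.

\begin{remark}[Moments and weight decay]
The large data theorem of \cite{BCIKNV} uses the regularizer $\int(1+|\theta|^p)\dd|\mu|$ with $p>1$. On the parameter space $\R^d$, homogeneity of $\sigma$ forces its minimizers onto the sphere whose radius $t$ minimizes $(1+t^p)/t$. After rescaling, one obtains \eqref{eq:P} and \eqref{eq:Pb}. The same problems describe the global minimizers of weight decay at any width at least $N$ \cite{NTS,PN21}.
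\end{remark}Since $2\sigma(t)=|t|+t$, the function $f_\mu$ depends only on the vector $\int\theta\dd\mu$ and on the even part $\mu^{\rm ev}$ of $\mu$ under $\theta\mapsto-\theta$. We measure the error in the parameters with the unbalanced Kantorovich-Rubinstein norm of \cite{BCIKNV}, based at $0\in\R^d$:
\[
\W(\mu)=\|(\mu-\mu^*)^{\rm ev}\|_\KRu,\qquad
\|\nu\|_\KRu=|\nu(\Theta)|+\sup\Big\{\int\phi\dd\nu:\ \phi(0)=0,\ \mathrm{Lip}(\phi)\le1\Big\}.
\]

\subsection{Regular teachers}

\begin{definition}[Regularity]
Let $\Lambda\ge\max\{2,\log k\}$. Put $\ell=2$ if $k\le\Lambda$, and $\ell=\Lambda$ otherwise. The teacher is \emph{$\Lambda$-regular} if $|\sum_jz_j\theta_j|\ge|z|/\Lambda$ for every $z\in\R^k$ with at most $\ell$ nonzero entries.
\end{definition}

\begin{example}\label{ex}
\begin{enumerate}
\item[(a)] Orthonormal directions are regular for every $\Lambda\ge\max\{2,\log k\}$. The same is true of linearly independent directions whose least singular value is at least $1/\Lambda$.
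\item[(b)] Let $\max\{2,\log k\}\le\Lambda\le c\sqrt d$. Independent uniform directions are $\Lambda$-regular with probability at least $1-2e^{-cd}$, by the restricted isometry property \cite[Thm.~5.65]{Ver}. This allows $k$ to be as large as $e^{c\sqrt d}$.
\item[(c)] Every teacher is regular with $\Lambda=\max\{2,k,3/\Delta\}$, where $\Delta$ is the least angle between two of the lines $\R\theta_j$.
\end{enumerate}
\end{example}

\subsection{Main results}

\begin{theorem}[Recovery]\label{thm:up}
There is an absolute constant $C$ with the following property. Let the teacher be $\Lambda$-regular and $N\ge\Lambda^Ckd$. Then, with probability at least $1-e^{-d}$:
\begin{enumerate}
\item[(i)] Every minimizer $\mu$ of \eqref{eq:P} satisfies
\[
\|f_\mu-f^*\|_1\le\Lambda^C(d/N)^2\|\mu^*\|,\qquad\W(\mu)\le\Lambda^C(d/N)\|\mu^*\|.
\]
\item[(ii)] If $N\ge\Lambda^Ckd\sqrt m$, every minimizer satisfies $f_\mu=f^*$ on $\R^d$. The minimizers are exactly the measures
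\begin{equation}\label{eq:flips}
\sum_j\alpha_j^*\big((1-z_j)\delta_{\theta_j}+z_j\delta_{-\theta_j}\big),\qquad z\in[0,1]^k,\quad\sum_jz_j\alpha_j^*\theta_j=0.
\end{equation}
In particular, $\mu^*$ is the only minimizer if the $\theta_j$ are linearly independent.
\item[(iii)] If $N\ge\Lambda^Ckd\sqrt m$, every $\mu\in\M(\Theta)$ satisfies
\[
\|f_\mu-f^*\|_1\le\Lambda^CD,\qquad\W(\mu)\le\Lambda^C\big(D+\sqrt{D\|\mu\|}\big),
\]
where $D=\sqrt k\,\big(\E_N|f_\mu-f^*|+(\|\mu\|-\|\mu^*\|)_+\big)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Non-recovery]\label{thm:low}
Fix any nonzero output weights. Let the directions be orthonormal, or independent and uniform with $\log k\le c\sqrt d$. If
\[
N\le\frac{c\,kd\sqrt m}{\log^2(kd)},
\]
then, with probability at least $1-C/d$, the minimum in \eqref{eq:P} is strictly smaller than $\|\mu^*\|$, and no minimizer represents $f^*$.
\end{theorem}

By Example~\ref{ex}, the two theorems locate the threshold for these teachers at $kd\sqrt m$, up to logarithmic factors. For instance, $d$ orthonormal neurons require about $d^2$ samples if their output weights have the same sign, and about $d^{5/2}$ if the signs are balanced. The next result shows that the additional factor does not affect estimation from noisy labels.

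\begin{theorem}[Noisy labels]\label{thm:noise}
Let $y_i=f^*(x_i)+\varsigma\xi_i$, where $\varsigma\ge0$ and the $\xi_i\sim\mathcal N(0,1)$ are independent of each other and of the inputs. Let the teacher be $\Lambda$-regular with $\Lambda\ge\log N$. Suppose that $N\ge\Lambda^Ckd$ and $\beta\ge\Lambda^C\varsigma\sqrt{d/N}$, and put
\[
\mathcal E=\beta\sqrt k+\|\mu^*\|d/N.
\]
With probability at least $1-e^{-d}$, every minimizer of \eqref{eq:Pb} satisfies
\[
\|f_\mu-f^*\|_\emp+\|f_\mu-f^*\|_1\le\Lambda^C\mathcal E,\qquad
\W(\mu)\le\Lambda^C\Big(\sqrt k\,\mathcal E+\big(k\mathcal E^2\|\mu^*\|\big)^{1/3}\Big).
\]
\end{theorem}

For $\varsigma>0$ and the smallest admissible $\beta$, the leading terms are $\varsigma\sqrt{kd/N}$ for prediction and $(\varsigma^2k^2d\|\mu^*\|/N)^{1/3}$ for the parameters, up to powers of $\Lambda$.

\begin{remark}[Scope]
The results concern global minimizers and make no claim about the cost of computing them. We do not determine the logarithmic factors, and the lower bound is proved only for the two families in Theorem~\ref{thm:low}. Biases are not covered. As in the large data theorem of \cite{BCIKNV}, the Kantorovich-Rubinstein norm measures the error and is not part of the penalty.
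\end{remark}

\section{Non-recovery by neuron splitting}\label{sec:lower}

For every $\theta,v,x\in\R^d$ we have
\begin{equation}\label{eq:split}
\sigma(\ip{\theta+v}x)+\sigma(\ip{\theta-v}x)-2\sigma(\ip\theta x)=\big(|\ip vx|-|\ip\theta x|\big)_+.
\end{equation}
We first find a short vector $v$ for which this function is nonzero at only one sample.

\begin{lemma}\label{lem:isolate}
Fix $\theta\in\Theta$, an index $i$ and $L\ge1$, and put $\tau=|\ip\theta{x_i}|$. With probability at least $1-Ce^{-cd}-2Ne^{-L^2/2}$ the following holds. If $\tau\le d^{3/2}/(32NL)$, there is $v\perp\theta$ such that
\[
|v|\le4\tau/\sqrt d,\qquad\ip v{x_i}=2\tau,\qquad|\ip v{x_l}|\le|\ip\theta{x_l}|\quad\text{for all }l\ne i.
\]
\end{lemma}

\begin{proof}
Let $I=\{l\ne i:|\ip\theta{x_l}|\le d/(8N)\}$. Its expected size is at most $d/8$, so $|I|\le d/2$ except with probability $e^{-cd}$. Condition on all the numbers $\ip\theta{x_l}$. The components of the $x_l$ in $\theta^\perp$ remain independent standard Gaussian vectors.

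Let $z$ be the projection of $x_i$ onto the orthogonal complement of $\theta$ and $(x_l)_{l\in I}$. This space has dimension at least $d/2-1$, so $|z|\ge\sqrt d/2$ except with probability $Ce^{-cd}$. For $l\notin I\cup\{i\}$, the variable $\ip z{x_l}/|z|$ is standard Gaussian. All these variables are bounded by $L$ in absolute value, except with probability $2Ne^{-L^2/2}$.

Take $v=2\tau z/|z|^2$. It is orthogonal to $x_l$ for $l\in I$. For the other $l\neq i$, we have $|\ip v{x_l}|\le4\tau L/\sqrt d\le d/(8N)<|\ip\theta{x_l}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
We may assume that $d$ is large and, changing all signs, that $k_+\ge k/2$. Put $t_{ij}=\ip{\theta_j}{x_i}$ and $L^2=C_0\log(kd)$, with $C_0$ a large absolute constant. If $k_-\ge1$, fix a set $J$ of $m$ indices of each sign, and let $H=\sum_{j\in J}s_j\sigma(t_j)$. With probability at least $1-C/d$, the following hold for all $i$:
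\begin{enumerate}
\item[(a)] $\sqrt d/2\le|x_i|\le2\sqrt d$, and $0<|t_{ij}|\le L$ for all $j$;
\item[(b)] there is $j$ with $s_j=1$ and $|t_{ij}|\le L^2/k$;
\item[(c)] $|H(x_i)|\le CL\sqrt m$, if $k_-\ge1$;
\item[(d)] the conclusion of Lemma~\ref{lem:isolate} holds for $i$ and every $\theta_j$.
\end{enumerate}
Indeed, (a) and (d) follow from union bounds. For (b), the $t_{ij}$ are independent in $j$ and satisfy $\mathbb P(|t_{ij}|>\tau)\le e^{-c\tau}$ for all $\tau>0$. In the case of random directions this is understood conditionally on $x_i$, with $|x_i|\le2\sqrt d$. For (c), the matrix of the $2m\le2d$ directions in $J$ has operator norm at most $C$, except with probability $Ce^{-cd}$. Then $H$ is centered and $C\sqrt m$-Lipschitz, and Gaussian concentration applies.

Suppose that (a)--(d) hold and that $\mu^*$ minimizes \eqref{eq:P}. The least norm of an interpolating measure is a norm on the subspace of attainable label vectors. The Hahn-Banach theorem therefore gives $\zeta\in\R^N$ such that $\eta(\theta)=\sum_i\zeta_i\sigma(\ip\theta{x_i})$ satisfies
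\[
|\eta(\theta)|\le|\theta|\quad\text{on }\R^d,\qquad\eta(\theta_j)=s_j\quad\text{for all }j.
\]
Fix $i$ and take $j$ as in (b). Since $m\le d$, the assumption on $N$ gives $L^2/k\le d^{3/2}/(32NL)$. With $v$ from (d), identity \eqref{eq:split} yields
\[
\zeta_i|t_{ij}|=\eta(\theta_j+v)+\eta(\theta_j-v)-2\le2\sqrt{1+|v|^2}-2\le16t_{ij}^2/d.
\]
Consequently,
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_i(\zeta_i)_+\le\frac{16NL^2}{kd}.
\end{equation}

We now bound $\Sigma$ from below. Evaluating $\eta$ at a positive neuron gives $1\le L\Sigma$. Averaging $|\eta|\le1$ over the sphere gives $|\sum_i\zeta_i|x_i||\le C\sqrt d$. By (a), it follows that $\sum_i|\zeta_i|\le C(1+\Sigma)\le CL\Sigma$. If $k_-\ge1$, we obtain
\[
2m=\sum_i\zeta_iH(x_i)\le CL^2\sqrt m\,\Sigma.
\]
Thus $\sqrt m\le CL^2\Sigma$ in all cases. Together with \eqref{eq:Sigma}, this contradicts the assumption on $N$ when $c$ is small.

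Finally, every measure representing $f^*$ has norm at least $\|\mu^*\|$. This follows, for example, from Theorem~\ref{thm:up}(ii) applied to a sufficiently large sample. Hence no minimizer represents $f^*$.
\end{proof}

\section{Population estimates}\label{sec:pop}

The upper bounds are proved in three steps. We first remove from the error $f_\mu-f^*$ the contribution of splittings at angles below about $d/N$, which the sample cannot resolve. Next we show that what remains is detected by a one-sided loss, which ignores errors of one sign very close to the hyperplane of each teacher neuron. Finally, we show that the removed splittings have almost no effect on this loss.

We use three absolute exponents $a_1,a_2,a_3$, chosen sufficiently large in this order. Until the end of Section~\ref{sec:sample}, constants denoted by $C$ do not depend on them. We may then assume that $\Lambda$ exceeds any absolute constant $\Lambda_0$. Indeed, if $\Lambda<\Lambda_0$, then $k\le e^{\Lambda_0}$, the teacher is $e^{\Lambda_0}$-regular, and $e^{\Lambda_0}$ is at most a fixed power of $\Lambda\ge2$. Let $q$ be the largest even integer not exceeding $\Lambda$, and set
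\[
\Omega=\Lambda^4,\qquad\eps=\Lambda^{-\Lambda/4},\qquad\delta=\Lambda^{-2a_1}/k,\qquad r_0=\Lambda^{a_2}d/N.
\]
In this section and the next, we assume
\begin{equation}\label{eq:standing}
N\ge\Lambda^{a_3}kd,\qquad r_0\ge e^{-2\Lambda}.
\end{equation}
In particular $r_0<\delta/(2\Lambda)$, and $\eps$ is smaller than any fixed power of $r_0/(k\Lambda)$. The interpolation inequality $\|\phi\|_{q/(q-1)}\le\|\phi\|_1^{1-2/q}\|\phi\|_2^{2/q}$ and H\"older's inequality give
\begin{equation}\label{eq:holder}
\E|P\phi|\le\|P\|_q\big(\Lambda\|\phi\|_1+\eps\|\phi\|_2\big).
\end{equation}

\subsection{Decomposition of a student}

As in super-resolution \cite{CFG,PKP}, we separate the mass near the teacher from the rest. The sine of the angle is a metric on lines, and the lines $\R\theta_j$ are at mutual distance at least $1/\Lambda$. Hence the caps
\[
K_j=\Big\{\theta=\rho\theta_j+rv:\ v\perp\theta_j,\ |v|=1,\ 0\le r<\tfrac1{2\Lambda},\ \rho=\sqrt{1-r^2}\Big\}
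\]
and their antipodes are pairwise disjoint. We regard $\rho$, $r$, $j$ and $s=s_j$ as functions of $\theta\in\bigcup_jK_j$. For $\theta\in K_j$, let $W_\theta=\{x:t_j\ip\theta x<0\}$ and
\[
\psi_\theta(x)=|\ip\theta x|-\sgn(t_j)\ip\theta x.
\]
Outside the null set $\{t_j=0\}$, we have
\begin{equation}\label{eq:psi}
0\le\psi_\theta=2|\ip\theta x|\one_{W_\theta}\le2r|\ip vx|\one_{W_\theta},\qquad W_\theta\subset\{|t_j|\le2r|\ip vx|\}.
\end{equation}
We also write $b_h(t)=e^{-t^2/(4h^2)}$ and $M_h=\sum_jb_h(t_j)$.

\begin{lemma}\label{lem:wedge}
Let $\theta\in K_j$, $w\in\Theta$, $h>0$ and $l\ge1$, and put $Y=|\ip wx|^l/(C\sqrt l)^l$. Then
\[
\E[Y\one_{W_\theta}]\le r,\qquad\E[Yb_h(t_j)]\le h,\qquad\E[Y\one_{W_\theta}b_h(t_i)]\le\Lambda rh\quad(i\ne j).
\]
In particular, $\|\psi_\theta\|_1\le Cr^2$ and $\|\psi_\theta\|_2\le Cr^{3/2}$.
\end{lemma}

\begin{proof}
We may assume $r>0$. Use $|y|^l\le l^{l/2}e^{\sqrt l|y|}$ and $\one_{W_\theta}\le e^{|\ip vx|-|t_j|/(2r)}$. The third estimate reduces to bounding four terms $\E[e^{\ip zx}\chi(t_i,t_j)]$, where $|z|\le\sqrt l+1$ and $\chi(t,t')=b_h(t)e^{-|t'|/(2r)}$. The exponential factor translates the Gaussian measure and multiplies it by $e^{|z|^2/2}\le C^l$. The density of $(t_i,t_j)$ is at most $\Lambda$, and $\int\chi\le Crh$. This proves the third estimate. The first two follow in the same way with a one-dimensional density.
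\end{proof}

Fix $\mu\in\M(\Theta)$. Let $\bar\mu$ be its image under the map that sends $\theta$ to $-\theta$ on each $-K_j$ and is the identity elsewhere. Let $\lambda$ be the nonnegative measure equal to $(s_j\bar\mu)_+$ on $K_j$ and to zero outside the caps. Define
\[
\nu=\bar\mu-s\lambda,\qquad u_j=s_j\int_{K_j}\theta\dd\lambda-\alpha_j^*\theta_j,\qquad u_0=\int\theta\dd(\mu-\mu^*),\qquad X=(\|\mu\|-\|\mu^*\|)_+.
\]
Then $s_j\nu\le0$ on $K_j$, and $\|\lambda\|+\|\nu\|=\|\bar\mu\|\le\|\mu\|$. This gives
\begin{equation}\label{eq:cost}
\sum_{j=1}^ks_j\ip{\theta_j}{u_j}+\int(1-\rho)\dd\lambda+\|\nu\|=\|\bar\mu\|-\|\mu^*\|\le X.
\end{equation}
The error $F=2(f_\mu-f^*)$ decomposes as $F=f+\int_{r\le r_0}s\psi_\theta\dd\lambda$, where
\begin{equation}\label{eq:f}
f(x)=\ip{u_0}x+\sum_{j=1}^k\sgn(t_j)\ip{u_j}x+\int|\ip\theta x|\dd\nu+\int_{r>r_0}s\psi_\theta(x)\dd\lambda.
\end{equation}
We measure the terms of this decomposition by
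\begin{gather*}
U=\sum_{j=0}^k|u_j|+\|\nu\|,\qquad S_0=\int_{r\le r_0}r^2\dd\lambda,\qquad A=\|f\|_1+X/\sqrt k,\\
S=U+\int_{r>r_0}\min\{r^{3/2},\sqrt k\,r^2\}\dd\lambda,\qquad S'=U+\int_{r>r_0}r^{3/2}\dd\lambda.
\end{gather*}
By Lemma~\ref{lem:wedge} and \eqref{eq:cost},
\begin{equation}\label{eq:basic}
S\le S'\le\frac S{\sqrt{kr_0}},\qquad\|f\|_2\le CS',\qquad\|F-f\|_1\le CS_0,\qquad\|\mu^*\|-\|\mu\|\le U.
\end{equation}
Moreover, $\mu$ and $\bar\mu$ have the same even part, and $|\lambda(K_j)-|\alpha_j^*||\le|u_j|+\int_{K_j}r^2\dd\lambda$. Transporting the mass of $\lambda$ in each cap to its center, we obtain
\begin{equation}\label{eq:KR}
\W(\mu)\le C\Big(U+\int r\dd\lambda\Big).
\end{equation}

\subsection{Oscillating test functions}

Population certificates can be built from Hermite polynomials of high degree \cite{ZG}. We instead need bounded test functions at every angular scale. Let $\varphi$ be the standard Gaussian density on $\R$. For $r_0\le h\le1$, define
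\[
G_h(t)=e^{-t^2/(2h^2)}\cos(\Omega t/h),\qquad g_h=\frac{(\varphi G_h)''}{2\varphi(0)\varphi}.
\]
The function $g_h$ is even and has the form
\begin{equation}\label{eq:gform}
g_h(t)=h^{-2}\,\mathrm{Re}\big[Q(t/h)\,e^{-t^2/(2h^2)+\mathrm i\Omega t/h}\big],
\end{equation}
where $Q$ is a polynomial of degree at most $3$ with coefficients bounded by $\Lambda^C$. The same is true of $g_1'$, with $h=1$. In particular, $|g_h|\le\Lambda^Ch^{-2}b_h$.

\begin{lemma}\label{lem:transform}
For $\theta\in\Theta$ we have $\E[g_h(t_j)|\ip\theta x|]=\Phi_h(\ip\theta{\theta_j})$, where
\[
\Phi_h(\rho)=\frac{\rho^2h}{\sqrt{h^2+r^2}}\exp\Big(-\frac{\Omega^2r^2}{2(h^2+r^2)}\Big),\qquad r^2=1-\rho^2.
\]
This function satisfies $\Phi_h(1)=1$ and $0\le\Phi_h\le1-\frac14\min\{1,r^2/h^2\}$. If $r\ge1/(2\Lambda)$, then $|\Phi_h|+|\Phi_h'|+|\Phi_h''|\le\eps/k$. For $v\perp\theta_j$,
\begin{equation}\label{eq:deriv}
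\E\big[g_1'(t_j)\ip vx\,|\ip\theta x|\big]=\Phi_1'(\ip\theta{\theta_j})\ip v\theta.
\end{equation}
\end{lemma}

\begin{proof}
Let $z$ be a standard Gaussian variable and $\rho\ne0$. Two integrations by parts and a change of variables give
\[
\frac1{2\varphi(0)}\,\E\int(\varphi G_h)''(t)\,|\rho t+rz|\dd t
=\frac{|\rho|}{\varphi(0)}\,\E(\varphi G_h)(rz/\rho)=\rho^2\,\E G_h(rz).
\]
The last Gaussian integral equals $\Phi_h(\rho)$, and the case $\rho=0$ follows by continuity. The upper bound follows from $\Phi_h\le(1+r^2/h^2)^{-1/2}$. For $r\ge1/(2\Lambda)$ the exponential is at most $e^{-\Lambda^6/16}$, while two derivatives produce a factor at most $(\Omega/h)^C\le e^{C\Lambda}$. To obtain \eqref{eq:deriv}, differentiate the first identity as $\theta_j$ rotates in the direction $v$.
\end{proof}

Regularity makes sums of these functions behave like sums of independent variables.

\begin{lemma}\label{lem:sums}
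Let $J\subset\{1,\dots,k\}$ be nonempty, and let $|z_j|\le1$ and $|v_j|\le1$, with $z_j\in\R$ and $v_j\in\R^d$. Then:
\begin{enumerate}
\item[(a)] $\|M_h\|_q\le\Lambda^C$ for $0<h\le1/k$;
\item[(b)] $\|\sum_{j\in J}z_jg_h(t_j)\|_q\le\Lambda^Ch^{-3/2}\sqrt{|J|}$ for $1/|J|\le h\le1$;
\item[(c)] $\|\sum_jg_1'(t_j)\ip{v_j}x\|_q\le\Lambda^C\sqrt k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k\le\Lambda$, use the triangle inequality. Otherwise, expand the $q$-th power. There are at most $|J|^lq^q$ tuples in $J^q$ with exactly $l$ distinct indices. The corresponding $l$ preactivations have joint density at most $\Lambda^l$. Hence the product of the $b_h(t_j)$ over such a tuple has expectation at most $(C\Lambda h)^l$. Summing over $l\le q$ proves (a).

If no index occurs exactly once, then $l\le q/2$. These tuples contribute at most $(\Lambda^Ch^{-2}\sqrt{|J|h})^q$ in (b). By H\"older's inequality for the linear factors, they contribute at most $(\Lambda^C\sqrt k)^q$ in (c).

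Suppose now that $j$ occurs exactly once, and set $h=1$ in case (c). By regularity, there is a unit vector $w$ orthogonal to the other directions of the tuple with $\ip w{\theta_j}\ge1/\Lambda$. Write $x=x'+yw$ with $x'\perp w$. The other factors are real and polynomial in $y$. We may therefore take the real part in \eqref{eq:gform} outside the expectation and shift the Gaussian integral from $y$ to $y+\mathrm ih$. The oscillating factor of index $j$ then has modulus at most $e^{-\Omega/\Lambda}$. The two Gaussian factors increase by at most $e^{1/2}$ each, and each linear factor is bounded by $1+|\ip{v_i}x|$. The expectation is thus at most $e^{-\Lambda^3}(\Lambda^Ch^{-2})^q$ in absolute value. There are at most $k^q$ such tuples, so their total is at most $e^{-\Lambda^3+C\Lambda^2}\le1$.
\end{proof}

\subsection{Control of the parameters}

\begin{proposition}\label{prop:coercive}
For every $\mu\in\M(\Theta)$,
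\begin{equation}\label{eq:coercive}
S\le\Lambda^C\sqrt k\,A,\qquad S_0\le2X+\Lambda^C\sqrt{k_*}\,A.
\end{equation}
Moreover, for $r_0\le h\le1$ and $P_h=\sum_js_jg_h(t_j)$,
\begin{equation}\label{eq:scale}
\|\nu\|+\int_{r>r_0}\min\{1,r^2/h^2\}\dd\lambda\le C\big(X+|\E P_hf|+\eps r_0^{-2}S\big).
\end{equation}
\end{proposition}

\begin{proof}
For an even function $P\in L^2$, let $\eta(\theta)=\E[P|\ip\theta x|]$ and $\eta_j=\nabla\eta(\theta_j)=\E[P\sgn(t_j)x]$. By homogeneity, $\eta_j$ is the sum of $\eta(\theta_j)\theta_j$ and the spherical gradient. From \eqref{eq:f},
\begin{equation}\label{eq:pair}
\E Pf=\sum_{j=1}^k\ip{\eta_j}{u_j}+\int\eta\dd\nu+\int_{r>r_0}s\big(\eta(\theta)-\ip{\eta_j}\theta\big)\dd\lambda.
\end{equation}
Note that $\lambda\{r>r_0\}\le r_0^{-2}S$ and $r^2/2\le1-\rho\le r^2$. If $|\eta_j-s_j\theta_j|\le C\eps$ for all $j$, subtracting \eqref{eq:pair} from \eqref{eq:cost} gives
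\begin{equation}\label{eq:cert}
\tfrac12S_0+\int_{r>r_0}(1-s\eta)\dd\lambda+\|\nu\|-\int\eta\dd\nu\le X+|\E Pf|+C\eps r_0^{-2}S.
\end{equation}

\emph{The measures $\nu$ and $\lambda$.} Take $P=P_h$. By Lemma~\ref{lem:transform}, we have $\eta=s_j\Phi_h(\rho)+O(\eps)$ on $K_j$, and $\eta=O(\eps)$ outside the caps and their antipodes. Also $\eta_j=s_j\theta_j+O(\eps)$. Since $s_j\nu\le0$ on $K_j$ and $\nu$ vanishes on $-K_j$, it follows that $\int\eta\dd\nu\le C\eps\|\nu\|$. Thus \eqref{eq:cert} implies \eqref{eq:scale}.

Multiply \eqref{eq:scale} by $h^{3/2}$ and sum over the at most $C\Lambda$ powers of two in $[1/k,1]$. We have $\sum_hh^{3/2}\min\{1,r^2/h^2\}\ge c\min\{r^{3/2},\sqrt kr^2\}$. Lemma~\ref{lem:sums}(b), \eqref{eq:holder} and \eqref{eq:basic} therefore give
\begin{equation}\label{eq:step1}
\|\nu\|+\int_{r>r_0}\min\{r^{3/2},\sqrt kr^2\}\dd\lambda\le\Lambda^C\sqrt k\,\big(A+\eps r_0^{-2}S\big).
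\end{equation}

\emph{The vectors $u_j$.} The odd part of $f$ is $\ip{u_0}x$, so $|u_0|\le C\|f\|_1$. For $j\ge1$, choose a unit vector $w_j=z_j\theta_j+v_j$ with $v_j\perp\theta_j$ and $\ip{w_j}{u_j}=|u_j|$. Noting that $\Phi_1'(1)=3+\Omega^2$, take
\[
P=\sum_j\Big(z_jg_1(t_j)+\frac{g_1'(t_j)\ip{v_j}x}{\Phi_1'(1)}\Big).
\]
By Lemma~\ref{lem:sums}, $\|P\|_q\le\Lambda^C\sqrt k$. By Lemma~\ref{lem:transform}, $|\eta|\le\Lambda^C$ on $\Theta$ and $\eta_j=w_j+O(\eps)$. On $K_j$,
\[
\eta(\theta)-\ip{w_j}\theta=z_j(\Phi_1(\rho)-\rho)+\Big(\frac{\Phi_1'(\rho)}{\Phi_1'(1)}-1\Big)\ip{v_j}\theta+O(\eps)=O(\Lambda^Cr^2+\eps).
\]
Now \eqref{eq:pair} and \eqref{eq:step1} bound $\sum_j|u_j|$ by $\Lambda^C\sqrt k(A+\eps r_0^{-2}S)$. The same bound then holds for $S$. Absorbing the term containing $\eps$ proves the first inequality in \eqref{eq:coercive}.

\emph{The smallest splittings.} By symmetry, assume $k_-\le k_+$, and take
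\[
P=\sqrt{\pi/2}-2\sum_{j:\,s_j=-1}g_1(t_j).
\]
On $\Theta$ we have $\eta=1-2\sum_{s_j=-1}\Phi_1(\ip\theta{\theta_j})$. Hence $|\eta|\le1+C\eps$, and $\eta_j=s_j\theta_j+O(\eps)$ for all $j$. By Lemma~\ref{lem:sums}(b), $\|P\|_q\le\Lambda^C\sqrt{k_*}$. The second inequality in \eqref{eq:coercive} follows from \eqref{eq:cert}, \eqref{eq:holder} and the first one.
\end{proof}

\subsection{A one-sided loss}

Consider the slabs $B_j=\{|t_j|\le\delta\}$. Let $B^\pm$ be the union of those with $s_j=\pm1$, and let $B=B^+\cup B^-$. For a function $\phi$ with positive and negative parts $\phi_\pm\ge0$, define
\[
\cL(\phi)=\phi_+\one_{\R^d\setminus B^-}+\phi_-\one_{\R^d\setminus B^+}.
\]
Since $f=F-\int_{r\le r_0}s\psi_\theta\dd\lambda$ and $\psi_\theta\ge0$, we have the pointwise bound
\begin{equation}\label{eq:leakdef}
\cL(f)\le|F|+\Psi,\qquad\Psi:=\int_{r\le r_0}\psi_\theta\one_{\{|t_j|>\delta\}}\dd\lambda.
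\end{equation}
Thus a small splitting counts only outside the slab of its own neuron. The next result shows that little of $f$ is lost in exchange.

\begin{proposition}\label{prop:slabs}
If $a_1$ is large enough, then $\|f\|_1\le\E\cL(f)+A/4$ for every $\mu\in\M(\Theta)$.
\end{proposition}

\begin{proof}
Write $f=f_1+\int_{r_0<r\le1/k}s\psi_\theta\dd\lambda$. Since $\int_{r_0<r\le1/k}r^2\dd\lambda\le S/\sqrt k$, Lemma~\ref{lem:wedge} gives
\begin{equation}\label{eq:f1}
\|f_1\|_1\le\|f\|_1+CS/\sqrt k,\qquad\|f_1\|_2\le CS.
\end{equation}
Using the signs of the terms $s\psi_\theta$, we get
\[
|f|-\cL(f)=f_+\one_{B^-}+f_-\one_{B^+}\le|f_1|\one_B+\int_{r_0<r\le1/k}\psi_\theta\sum_{i\ne j}\one_{B_i}\dd\lambda.
\]
By \eqref{eq:psi} and Lemma~\ref{lem:wedge}, $\E[\psi_\theta\one_{B_i}]\le C\Lambda\delta r^2$ for $i\neq j$. The last integral therefore has expectation at most $C\Lambda\delta\sqrt k\,S$.

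It remains to show that $f_1$ cannot concentrate on $B$. Let $h=\Lambda^{-a_1}/k$ and let $T\phi(x)=\E_z\phi(\sqrt{1-h^2}\,x+hz)$ be the Ornstein-Uhlenbeck operator. It is positive and self-adjoint, so
\begin{equation}\label{eq:OU}
\E[|f_1|\one_B]\le\|f_1-Tf_1\|_1+\E[|f_1|\,T\one_B].
\end{equation}
We use the inequality $\|\phi-T\phi\|_1\le ChV(\phi)$, where $V(\phi)$ is the integral of the Gaussian density against the variation measure $|\nabla\phi|$; see \cite{Led}. For smooth $\phi$, it follows by differentiating $\phi(x\cos\tau+z\sin\tau)$ for $0\le\tau\le\arcsin h$. It extends to our piecewise linear functions by mollification.

The first three terms of \eqref{eq:f} have $V\le CU$. The gradient of $\psi_\theta$ has norm $2$ on $W_\theta$, which has probability at most $Cr$, and $\psi_\theta$ jumps by $2r|\ip vx|$ across $\{t_j=0\}$. Hence $V(\psi_\theta)\le Cr$. Since $r\le\sqrt kr^{3/2}$ for $r>1/k$, we obtain $\|f_1-Tf_1\|_1\le Ch\sqrt k\,S$.

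Next, $\delta\le h\le1/2$ implies $T\one_{B_j}\le C(\delta/h)b_h(t_j)$. By Lemma~\ref{lem:sums}(a), \eqref{eq:holder} and \eqref{eq:f1}, the last term in \eqref{eq:OU} is at most $\Lambda^C(\delta/h)(\|f\|_1+S/\sqrt k)$. As $kh=\delta/h=\Lambda^{-a_1}$, we conclude that
\[
\|f\|_1-\E\cL(f)\le\Lambda^{C-a_1}\big(\|f\|_1+S/\sqrt k\big).
\]
By \eqref{eq:coercive}, this is at most $A/4$ when $a_1$ is large.
\end{proof}

\section{From the population to the sample}\label{sec:sample}

We follow the symmetrization and contraction method for lower bounds on empirical norms \cite{KM}. Put $n=\Lambda d$. Let $\mathcal H$ be the set of numbers $2^ir_0\le1/k$ with $i=0,1,\dots$, and let $\omega_h=\min\{1,M_h\}$. The weights $\omega_h$ are needed only for noisy labels. Let $\mathcal A$ consist of the functions
\[
\ip wx,\quad|\ip wx|,\quad\sgn(t_j)\ip wx\quad(|w|\le1,\ 1\le j\le k),\qquad
\frac{\psi_\theta}{\max\{r,r_0\}^{3/2}}\quad\Big(\theta\in\bigcup_jK_j\Big).
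\]

\begin{lemma}\label{lem:chain}
Let the $\xi_i$ be independent Rademacher or standard Gaussian variables, independent of the inputs. Put $Z(\omega)=\sup_{\phi\in\mathcal A}|\frac1N\sum_i\xi_i\omega(x_i)\phi(x_i)|$. Then
\[
\|Z(1)\|_n\le C\sqrt{\frac nN},\qquad\|Z(\omega_h)\|_n\le C\sqrt{\frac{\Lambda hn}{Nr_0}}\quad(h\in\mathcal H).
\]
\end{lemma}

\begin{proof}
Fix $j$ and $R\in[r_0,1]$, and consider $\theta,\theta'\in K_j$ with $r(\theta),r(\theta')\le R$. We have
\[
|\psi_\theta-\psi_{\theta'}|\le2|\ip{\theta-\theta'}x|\one_{W_\theta\cup W_{\theta'}}.
\]
Set $\varpi=R$ if $\omega=1$, and $\varpi=\Lambda hR/r_0$ if $\omega=\omega_h$. In the second case, note that $\omega_h^l\le M_h$ and $h+\Lambda khR\le2\varpi$. Lemma~\ref{lem:wedge} gives, for integers $l\ge2$,
\[
\E|\xi\omega(\psi_\theta-\psi_{\theta'})|^l\le\varpi\,l!\,(C|\theta-\theta'|)^l.
\]
By Bernstein's inequality \cite[Thms.~2.3 and 2.10]{BLM}, the average of $N$ independent copies of this centered variable has $L^l$ norm at most $C|\theta-\theta'|(\sqrt{\varpi l/N}+l/N)$.

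The index set has diameter at most $4R$ and contains $\theta_j$, where $\psi_{\theta_j}=0$. For $i\geq 0$, take a $2^{-i}R$-net with at most $(C2^i)^d$ points. Estimate the largest increment between consecutive nets in $L^{n(i+1)}$, where taking the maximum costs only a constant factor. Summing over $i$ and using $\varpi\ge r_0\ge n/N$, we find that the supremum over this family has $L^n$ norm at most
\[
CR\big(\sqrt{\varpi n/N}+n/N\big)\le CR\sqrt{\varpi n/N}.
\]
The same argument with $R=1$ applies to the other families in $\mathcal A$. Finally, divide by $R^{3/2}$ and take the maximum over $j$ and dyadic $R$. There are at most $Ck\Lambda\le e^{Cn}$ choices, so this again costs a constant factor.
\end{proof}

\begin{lemma}\label{lem:event}
With probability at least $1-e^{-2d}$, the following hold for all $\mu\in\M(\Theta)$, $h\in\mathcal H$, $w\in\Theta$ and $I\subset\{1,\dots,N\}$ with $|I|\le d$:
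\begin{gather}
|\E_N\cL(f)-\E\cL(f)|\le C\sqrt{n/N}\,S',\label{E1}\\
\Big|\frac1N\sum_i\xi_iF(x_i)\Big|\le C\sqrt{n/N}\,\big(S'+r_0\|\mu\|\big),\label{E2}\\
\E[\omega_h|f|]\le C\sqrt{kh}\,\|f\|_\emp+C\sqrt{\Lambda hn/(Nr_0)}\,S',\label{E3}\\
\sum_{i\in I}\ip w{x_i}^2\le\Lambda^2d.\label{E4}
\end{gather}
Here the $\xi_i$ are the noise variables of Theorem~\ref{thm:noise}.
\end{lemma}

\begin{proof}
By \eqref{eq:f}, $f$ is a superposition of elements of $\mathcal A$ with total weight at most $S'$. At each $x$, the value $\cL(f)(x)$ is a positively homogeneous $1$-Lipschitz function of $f(x)$. Symmetrization and the contraction principle \cite[Lem.~6.3 and Thm.~4.12]{LT} give
\[
\Big\|\sup_{\mu:\,S'>0}|\E_N\cL(f)-\E\cL(f)|/S'\Big\|_n\le4\|Z(1)\|_n
\]
with Rademacher multipliers. By Markov's inequality, \eqref{E1} fails with probability at most $e^{-n}$. Estimate \eqref{E2} follows directly from Lemma~\ref{lem:chain} with Gaussian multipliers.

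The same contraction argument bounds $|(\E-\E_N)[\omega_h|f|]|$ by the last term of \eqref{E3}. Since $\E\omega_h\le Ckh$ and $Nkh\ge n$, Chernoff's bound gives $\E_N\omega_h^2\le\E_N\omega_h\le Ckh$ except with probability $e^{-n}$. The Cauchy-Schwarz inequality then gives \eqref{E3}.

For \eqref{E4}, it suffices to consider $|I|=d$. There are at most $(eN/d)^d\le e^{3\Lambda d}$ such sets, by \eqref{eq:standing}. A $d\times d$ standard Gaussian matrix has norm greater than $\Lambda\sqrt d$ with probability at most $2e^{-\Lambda^2d/8}$ \cite[Cor.~5.35]{Ver}. The total failure probability is at most $C\Lambda e^{-n}\le e^{-2d}$.
\end{proof}

\begin{proposition}\label{prop:core}
On the event of Lemma~\ref{lem:event}, every $\mu\in\M(\Theta)$ satisfies
\begin{equation}\label{eq:core}
A\le2\,\E_N\cL(f)+2X/\sqrt k
\end{equation}
and
\begin{equation}\label{eq:leak}
\E_N\Psi\le4\Lambda^{2+2a_1}\frac{kd}N\,S_0.
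\end{equation}
If $N\ge\Lambda^{a_3}kd^{3/2}$, then $\E_N\Psi=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:coercive}, the right side of \eqref{E1} is at most
\[
\Lambda^C\sqrt{n/(Nr_0)}\,A=\Lambda^{C+(1-a_2)/2}A.
\]
This is at most $A/4$ for large $a_2$. Proposition~\ref{prop:slabs} now gives \eqref{eq:core}.

Let $\theta=\rho\theta_j+rv\in K_j$ with $0<r\le r_0$. Call $i$ active if $\psi_\theta(x_i)\ne0$ and $|\ip{\theta_j}{x_i}|>\delta$. By \eqref{eq:psi}, an active index satisfies
\[
|\ip v{x_i}|\ge\frac\delta{2r}>\Lambda,\qquad\psi_\theta(x_i)\le\frac{4r^2}\delta\ip v{x_i}^2.
\]
By \eqref{E4}, there are fewer than $d$ active indices. Applying \eqref{E4} again, the sum of $\psi_\theta(x_i)$ over them is at most $4r^2\Lambda^2d/\delta$. Integration against $\lambda$ proves \eqref{eq:leak}. If $N\ge\Lambda^{a_3}kd^{3/2}$, then $\delta/(2r_0)>\Lambda\sqrt d$, and \eqref{E4} shows that no index is active.
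\end{proof}

\section{Exact recovery and stability in KRu norm}\label{sec:exact}

We now combine these estimates. Once the exponents $a_1,a_2,a_3$ have been fixed, they are absorbed into $C$.

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Let $N_1=\lceil\Lambda^{a_3}kd\sqrt m\rceil$. Since $m\le k\le e^\Lambda$, assumption \eqref{eq:standing} holds whenever $\Lambda^{a_3}kd\le N\le2N_1$.

\emph{Proof of (iii).} Suppose first that $N_1\le N\le2N_1$, and work on the event of Lemma~\ref{lem:event}. If $m=d$, Proposition~\ref{prop:core} gives $\E_N\Psi=0$. If $m=k_*$, then \eqref{eq:leak} and \eqref{eq:coercive} give, for large $a_3$,
\[
\E_N\Psi\le4\Lambda^{2+2a_1-a_3}k_*^{-1/2}\big(2X+\Lambda^C\sqrt{k_*}A\big)\le X+A/4.
\]
In both cases, \eqref{eq:core} and \eqref{eq:leakdef} imply $A\le4\E_N|F|+8X=8D/\sqrt k$. By \eqref{eq:coercive},
\begin{equation}\label{eq:final}
S+S_0\le\Lambda^CD.
\end{equation}
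The bound on the function follows from $\|F\|_1\le A+CS_0$. The bound on $\W(\mu)$ follows from \eqref{eq:KR} and $\int r\dd\lambda\le(\|\mu\|(S+S_0))^{1/2}$.

For larger $N$, divide the sample into blocks of sizes between $N_1$ and $2N_1$. By Markov's inequality, with probability at least $1-2e^{-2d}$ the event of Lemma~\ref{lem:event} holds for at least half of the blocks. These contain at least a third of the sample. For each $\mu$, the mean of $|F|$ over one of them is therefore at most $3\E_N|F|$. Apply the preceding argument to that block.

\emph{Proof of (ii).} A minimizer of \eqref{eq:P} has $D=0$. By \eqref{eq:final}, $\nu=0$, all $u_j$ vanish, and $\lambda$ is concentrated on the $\theta_j$. Hence $\bar\mu=\mu^*$ and $f_\mu=f^*$. Since $\|\mu\|\le\|\mu^*\|=\|\bar\mu\|$, no mass cancels in passing from $\mu$ to $\bar\mu$. Together with $u_0=0$, this shows that $\mu$ has the form \eqref{eq:flips}. Conversely, each such measure represents $f^*$ and has norm $\|\mu^*\|$.

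\emph{Proof of (i).} By the proof of (ii), we may assume $N\le N_1$. A minimizer has $X=0$ and $\E_N|F|=0$. Proposition~\ref{prop:core} and \eqref{eq:leakdef} give
\[
A\le2\,\E_N\Psi\le S_0\le r_0^2\|\mu^*\|.
\]
Thus $\|F\|_1\le Cr_0^2\|\mu^*\|$. By \eqref{eq:basic} and \eqref{eq:coercive},
\[
U+\int r\dd\lambda\le\frac{S'}{\sqrt{r_0}}+r_0\|\mu^*\|\le\frac{\Lambda^CA}{r_0}+r_0\|\mu^*\|\le\Lambda^Cr_0\|\mu^*\|.
\]
We conclude with \eqref{eq:KR} and $r_0=\Lambda^{a_2}d/N$.
\end{proof}

\section{Convergence rates with noisy labels}\label{sec:noise}

The noise is controlled by $S'$, which gives more weight than $S$ to angles below $1/k$. We bound these angles with the empirical $L^2$ norm.

\begin{lemma}\label{lem:fine}
Assume \eqref{eq:standing}. On the event of Lemma~\ref{lem:event}, every $\mu\in\M(\Theta)$ satisfies
\[
S'\le\Lambda^C\big(\sqrt k\,\|f\|_\emp+X\big).
\]
\end{lemma}

\begin{proof}
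By \eqref{eq:coercive}, \eqref{eq:core} and $\cL(f)\le|f|$, the bound holds for $S$. Let $h\in\mathcal H$. We have $|P_h|\le\Lambda^Ch^{-2}M_h$ and $M_h=\omega_h\max\{1,M_h\}$. Lemma~\ref{lem:sums}(a) and \eqref{eq:holder} imply
\[
|\E P_hf|\le\Lambda^Ch^{-2}\big(\E[\omega_h|f|]+\eps S'\big).
\]
Insert this and \eqref{E3} in \eqref{eq:scale}, and multiply by $h^{3/2}$. This gives
\[
\int_{h<r\le2h}r^{3/2}\dd\lambda\le\Lambda^C\Big(X+\sqrt k\,\|f\|_\emp+\big(\sqrt{n/(Nr_0)}+\eps r_0^{-2}\big)S'\Big),
\]
with $C$ independent of $a_2$. The sum of the left sides over the at most $C\Lambda$ values of $h$ is at least $S'-S$. Since $n/(Nr_0)=\Lambda^{1-a_2}$, the terms containing $S'$ can be absorbed when $a_2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Since $\Lambda\ge\log N$, assumption \eqref{eq:standing} holds. Work on the event of Lemma~\ref{lem:event}, let $\mu$ minimize \eqref{eq:Pb}, and put $Y=\|F\|_\emp+r_0\|\mu^*\|$.

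By \eqref{E4}, $\|\ip v\cdot\|_\emp\le2\Lambda$ for unit vectors $v$. Thus \eqref{eq:psi} gives $\|F-f\|_\emp\le4\Lambda r_0\|\mu\|$. Since $\|\mu\|\le\|\mu^*\|+X$ and $r_0\le1/k$, Lemma~\ref{lem:fine} and \eqref{eq:core} yield
\begin{equation}\label{eq:allbounds}
S'+\sqrt k\,A+\sqrt k\,r_0\|\mu\|\le\Lambda^C\big(\sqrt k\,Y+X\big).
\end{equation}
Compare the objective at $\mu$ and at $\mu^*$. Using \eqref{E2}, \eqref{eq:allbounds} and the assumption on $\beta$, we obtain
\[
\tfrac14\|F\|_\emp^2+\beta\big(\|\mu\|-\|\mu^*\|\big)\le\frac\varsigma N\sum_i\xi_iF(x_i)\le\frac\beta2\big(\sqrt k\,Y+X\big).
\]
If $X>0$, then $\|\mu\|-\|\mu^*\|=X$. Otherwise, $\|\mu^*\|-\|\mu\|\le U\le\Lambda^C\sqrt k\,Y$. In both cases,
\[
\|F\|_\emp^2+\beta X\le\Lambda^C\beta\sqrt k\,Y.
\]
It follows that $Y\le\Lambda^C\mathcal E$ and $X\le\Lambda^C\sqrt k\,\mathcal E$. By \eqref{eq:allbounds},
\[
A+r_0\|\mu\|\le\Lambda^C\mathcal E,\qquad S'\le\Lambda^C\sqrt k\,\mathcal E.
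\]
Since $\|F\|_1\le A+Cr_0^2\|\mu\|$, this proves the prediction bound. Finally, \eqref{eq:KR} and H\"older's inequality give
\[
\W(\mu)\le C\big(S'+r_0\|\mu\|+(\|\mu^*\|+X)^{1/3}(S')^{2/3}\big),
\]
which proves the bound in Kantorovich-Rubinstein norm.
\end{proof}

\end{document}
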